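\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}

\begin{document}

\title[Boundary regularity from a tangent ball]{The fractional Dirichlet problem: boundary regularity from a tangent ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Ros-Oton and Serra: if $\Omega$ is a bounded $C^{1,1}$ domain, $(-\Delta)^su$ is bounded in $\Omega$, and $u$ vanishes outside $\Omega$, then $u/\delta^s$ is H\"older continuous in $\overline\Omega$, where $\delta$ is the distance to $\partial\Omega$. The proof consists in estimating the two integrals of the classical representation formula in a ball tangent to $\partial\Omega$. It yields the optimal H\"older exponent $s$.
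\end{abstract}

\maketitle

\section{Introduction and results}

Fix $s\in(0,1)$, a bounded domain $\Omega\subset\R^n$ with $n\ge1$, and $g\in L^\infty(\Omega)$. This note concerns the weak solution of
\begin{equation}\label{eq}
\left\{\begin{array}{rcll}
(-\Delta)^su&=&g&\textrm{in }\Omega\\
u&=&0&\textrm{in }\R^n\setminus\Omega,
\end{array}\right.
\end{equation}
where
\[(-\Delta)^su(x)=c_{n,s}\,{\rm PV}\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy\]
is normalized to have symbol $|\xi|^{2s}$. We write $\delta(x)={\rm dist}(x,\partial\Omega)$.

Ros-Oton and Serra \cite[Theorem 1.2]{RS} proved that in $C^{1,1}$ domains one has $\|u/\delta^s\|_{C^\alpha(\overline\Omega)}\le C\|g\|_{L^\infty(\Omega)}$ for some $0<\alpha<\min\{s,1-s\}$. Our purpose is to obtain this estimate by a direct computation.

The proof in \cite{RS} adapts Krylov's method. It combines upper and lower barriers, interior estimates, the Harnack inequality, and a bound for the fractional Laplacian of $\delta^s\chi_\Omega$ in an iteration that reduces the oscillation of $u/\delta^s$ from scale to scale while controlling the nonlocal tails. A second proof, valid for all stable operators and every $\alpha<s$, was given in \cite{RS-stable}; see also \cite{RS-C1} and the book \cite{FR}. There the iteration is replaced by a blow-up argument and a Liouville theorem in the half-space, but barriers, interior estimates, and an approximate solution comparable to $\delta^s$ are still required. The recent boundary Harnack principle of Grube and Ros-Oton \cite{GR} is also proved by blow-up. For smooth domains there is a third approach, the pseudodifferential theory of Grubb \cite{Grubb}.

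We prove the theorem in the following form. Weak solutions are understood as in \cite{RS}; see Definition \ref{weak}.

\begin{thm}\label{main}
Assume that $\Omega$ is a bounded $C^{1,1}$ domain and that $u$ is a weak solution of \eqref{eq} with $g\in L^\infty(\Omega)$. Then $u/\delta^s$ has a continuous extension from $\Omega$ to $\overline\Omega$, and
\[\|u/\delta^s\|_{C^s(\overline\Omega)}\le C\|g\|_{L^\infty(\Omega)},\]
with $C$ depending only on $\Omega$ and $s$.
\end{thm}

Since $\Omega$ is bounded, the estimate then holds in $C^\alpha(\overline\Omega)$ for every $\alpha\in(0,s]$. Hence Theorem \ref{main} contains \cite[Theorem 1.2]{RS}. No exponent larger than $s$ is possible; see Remark \ref{sharp}.

The idea is as follows. Let $B\subset\Omega$ be a ball of fixed radius touching $\partial\Omega$ at a point $z$, say the unit ball. In $B$, the solution is the Green potential of $g$ plus the Poisson integral of its own values in $\Omega\setminus B$. Both kernels contain the factor $(1-|x|^2)^s$, and we divide by it. What is left of the Green function satisfies the same bounds as the Riesz kernel $|x-y|^{s-n}$, so it maps $L^\infty$ to $C^s$. What is left of the Poisson kernel depends on $x$ only through $|x-y|^{-n}$. This singularity does no harm while $x$ stays in a cone with vertex $z$, because $\Omega\setminus B$ is squeezed between two tangent balls: at distance $t$ from $z$ its thickness is $O(t^2)$, and there $u=O(t^{2s})$. Thus the quotient is $C^s$ in each cone, and the theorem follows because the cones overlap.

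Apart from basic properties of $H^s(\R^n)$ and the tangent balls of a $C^{1,1}$ domain, we quote only the representation formula in a ball for $C^\infty_c$ functions, an identity for which \cite{Bucur} gives an elementary proof. We need no Harnack inequality, boundary barrier, interior regularity theorem, decay of oscillation, compactness, or Liouville theorem. We never flatten the boundary, differentiate $\delta$, or apply the operator to $\delta^s$. The price is that the argument, unlike those cited above, is tied to the explicit kernels of $(-\Delta)^s$.

The closest earlier arguments that we know are those of Chen, Guo, and Wu \cite{CGW} in a half-space, and of Guo, Li, and Ouyang \cite{GLO} in more general domains. These authors split $u$ in a tangent ball into a potential and an $s$-harmonic part, and obtain local boundary estimates for $u$ itself. In particular, the finite bootstrap by which we prove $|u|\le C\delta^s$ in Lemma \ref{decay} is a version of the one in \cite[Section 2]{CGW}. What we add is that the same decomposition gives the H\"older continuity of the quotient $u/\delta^s$. Tangent balls and their explicit kernels were used much earlier by Kulczycki \cite{K} and by Chen and Song \cite{CS} to estimate Green functions of $C^{1,1}$ domains. The kernels have also been used for interior Schauder estimates \cite{BK}, and for boundary estimates when the domain is a ball \cite{AJS}.

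Section \ref{sec2} contains the representation formula and the estimate for the Green potential. In Section \ref{sec3} we estimate the Poisson integral and prove Theorem \ref{main}. Two routine facts about weak solutions are checked in the Appendix.

\section{The solution in an interior ball}\label{sec2}

In this section we decompose $u$ in a ball contained in $\Omega$ and estimate the term that comes from $g$. We begin with the notion of solution and some normalizations. For $w,\varphi\in H^s(\R^n)$ let
\[\begin{split}
\mathcal E(w,\varphi)&=\int_{\R^n}(-\Delta)^{s/2}w\,(-\Delta)^{s/2}\varphi\,dx\\
&=\frac{c_{n,s}}2\int_{\R^n}\int_{\R^n}\frac{(w(x)-w(y))(\varphi(x)-\varphi(y))}{|x-y|^{n+2s}}\,dx\,dy.
\end{split}\]

\begin{defi}\label{weak}
A weak solution of \eqref{eq} is a function $u\in H^s(\R^n)$, vanishing a.e.\ outside $\Omega$, such that $\mathcal E(u,\varphi)=\int_\Omega g\varphi$ for every $\varphi\in H^s(\R^n)$ vanishing a.e.\ outside $\Omega$.
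\end{defi}

\begin{rem}\label{balls}
A bounded $C^{1,1}$ domain has interior and exterior tangent balls of a uniform radius, and this is all that we use about $\partial\Omega$. After a dilation, we may assume that the radius is $1$. That is, for every $z\in\partial\Omega$, with outward unit normal $\nu$,
\[B_1(z-\nu)\subset\Omega\qquad\textrm{and}\qquad B_1(z+\nu)\cap\Omega=\varnothing.\]
If $z$ is a nearest boundary point to $x\in\Omega$, then the balls $B_{\delta(x)}(x)$ and $B_1(z+\nu)$ are disjoint and touch at $z$. Therefore
\begin{equation}\label{normal}
x=z-\delta(x)\nu.
\end{equation}
In particular, each $x\in\Omega$ lies in a unit ball contained in $\Omega$, namely $B_1(z-\nu)$ if $\delta(x)<1$, and $B_1(x)$ otherwise.
\end{rem}

By linearity, we also assume from now on that $\|g\|_{L^\infty(\Omega)}\le1$. Unless otherwise stated, constants $C$ depend only on $\Omega$ and $s$. We denote
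\[B=B_1(0)\qquad\textrm{and}\qquad\psi(x)=1-|x|^2.\]

The following formula goes back to Riesz \cite{Riesz} and to Blumenthal, Getoor, and Ray \cite{BGR}. A proof for all $n\ge1$ and $s\in(0,1)$ can be found in \cite[Theorems 2.10, 3.1, and 3.2]{Bucur}, where for $n=2s$ the integral defining $G$ is written as a logarithm.

\begin{prop}[Green function and Poisson kernel of the ball]\label{riesz}
For all $w\in C_c^\infty(\R^n)$ and $x\in B$,
\[w(x)=\int_BG(x,y)\,(-\Delta)^sw(y)\,dy+\int_{\R^n\setminus B}P(x,y)\,w(y)\,dy,\]
where, for some positive constants $a_{n,s}$ and $b_{n,s}$,
\begin{align*}
G(x,y)&=a_{n,s}\,|x-y|^{2s-n}\int_0^{\psi(x)\psi(y)/|x-y|^2}\frac{\tau^{s-1}}{(1+\tau)^{n/2}}\,d\tau,\\
P(x,y)&=b_{n,s}\,\frac{\psi(x)^s}{(|y|^2-1)^s\,|x-y|^n}.
\end{align*}
\end{prop}

The substitution $\tau=t\psi(x)/|x-y|^2$ gives $G(x,y)=\psi(x)^sK(x,y)$, with
\[K(x,y)=a_{n,s}\int_0^{\psi(y)}\frac{t^{s-1}}{\bigl(|x-y|^2+t\psi(x)\bigr)^{n/2}}\,dt.\]
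Accordingly, whenever $B\subset\Omega$ we define, for $x\in B$,
\[F(x)=\int_BK(x,y)g(y)\,dy,\qquad
H(x)=b_{n,s}\int_{\Omega\setminus B}\frac{u(y)}{(|y|^2-1)^s\,|x-y|^n}\,dy.\]
The first of these functions is regular in the whole ball.

\begin{lem}\label{green}
For all $x\ne y$ in $B$,
\begin{equation}\label{K}
0\le K(x,y)\le C|x-y|^{s-n},\qquad|\nabla_xK(x,y)|\le C|x-y|^{s-n-1}.
\end{equation}
As a consequence, $\|F\|_{C^s(B)}\le C$.
\end{lem}

\begin{proof}
Let $r=|x-y|$ and $Q=r^2+t\psi(x)$, where $0<t<\psi(y)$. Since $\psi(x)\ge\psi(y)-2r\ge t-2r$, we have $Q\ge(t-r)^2$. Also $Q\ge r^2$. Hence
\[r+t\le3\sqrt Q,\qquad\textrm{while}\qquad|\nabla_xQ|=|2(x-y)-2tx|\le2(r+t).\]
It follows that, for $k=0,1$,
\[|\nabla_x^kK(x,y)|\le C\int_0^\infty\frac{t^{s-1}}{(r+t)^{n+k}}\,dt=Cr^{s-n-k},\]
the integral being finite because $0<s<1\le n$. This proves \eqref{K}, and thus $|F|\le C$.

Now let $x,x'\in B$ and $h=|x-x'|$. Using the first bound in \eqref{K} where $|y-x|<2h$, and the second one along the segment $[x,x']$ where $|y-x|\ge2h$, we get
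\[|F(x)-F(x')|\le C\int_{|\xi|<3h}|\xi|^{s-n}d\xi+Ch\int_{|\xi|\ge2h}|\xi|^{s-n-1}d\xi\le Ch^s.\qedhere\]
\end{proof}

The next lemma says that Proposition \ref{riesz} may be applied to $u$. It is proved in the Appendix by mollification.

\begin{lem}\label{rep}
Let $u$ be a weak solution of \eqref{eq}. Then:
\begin{itemize}
\item[(a)] $\|u\|_{L^\infty(\R^n)}\le C$.
\item[(b)] After modification on a null set, $u$ is continuous in $\Omega$. For any choice of the origin such that $B\subset\Omega$,
\begin{equation}\label{FH}
u=\psi^s\,(F+H)\quad\textrm{in }B.
\end{equation}
\end{itemize}
\end{lem}

\section{Boundary regularity}\label{sec3}

In this section we prove Theorem \ref{main}. By Lemma \ref{green} and \eqref{FH}, the main task is to estimate $H$. We do this in the following sets.

\begin{defi}\label{adapted}
Given $z\in\partial\Omega$, we say that the coordinates are \emph{adapted to $z$} if the origin is the center of the interior unit ball at $z$. In that case
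\[|z|=1,\qquad B\subset\Omega,\qquad B_1(2z)\cap\Omega=\varnothing,\]
and we consider the nontangential region
\[\Gamma=\bigl\{x\in B\,:\,|x-z|\le10(1-|x|)\bigr\}.\]
\end{defi}

For $x\in\Gamma$ and $y\notin B$ we have $|x-z|\le10(1-|x|)\le10|x-y|$, and so
\begin{equation}\label{cone}
|y-z|\le11\,|x-y|.
\end{equation}

\begin{prop}\label{propcone}
Let $z\in\partial\Omega$. In coordinates adapted to $z$, the function $w(x)=u(x)/(1-|x|)^s$ satisfies
\[\|w\|_{C^s(\Gamma)}\le C,\]
with $C$ independent of $z$.
\end{prop}

The proof rests on three short lemmas. The first one states that $\delta$ and $1-|\cdot|$ agree up to a quadratic error near the normal line.

\begin{lem}\label{geom}
In coordinates adapted to $z$, let $q$ be any point of the segment $[z/2,z]$. Then
\begin{equation}\label{quad}
0\le\delta(y)-(1-|y|)\le2|y-q|^2\qquad\textrm{for all }y\in\Omega.
\end{equation}
In particular,
\begin{equation}\label{thin}
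\delta(y)\le2|y-z|^2\quad\textrm{and}\quad|y|-1\le2|y-z|^2\qquad\textrm{for all }y\in\Omega\setminus B.
\end{equation}
\end{lem}

\begin{proof}
The two tangent balls give $1-|y|\le\delta(y)\le|y-2z|-1$. For vectors $a\neq0$ and $h$,
\[|a+h|\le\frac{|a|^2+|a+h|^2}{2|a|}=|a|+\frac{a}{|a|}\cdot h+\frac{|h|^2}{2|a|}.\]
We use this with $h=y-q$, first for $a=q$ and then for $a=q-2z$. These two vectors point in opposite directions, and their lengths are at least $1/2$ and add up to $2$. Summing, we find $|y|+|y-2z|\le2+2|y-q|^2$, which yields \eqref{quad}. The choice $q=z$ gives \eqref{thin}.
\end{proof}

The second lemma expresses the thinness of $\Omega\setminus B$ near $z$ as an integral bound.

\begin{lem}\label{gap}
Let $\gamma<1$. In coordinates adapted to $z$,
\[\int_{\Omega\setminus B}\frac{|y-z|^{2s-n-\gamma}}{(|y|^2-1)^s}\,dy\le C,\]
where $C$ depends only on $\Omega$, $s$, and $\gamma$.
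\end{lem}

\begin{proof}
Let $D={\rm diam}\,\Omega$ and $A_t=\{y\in\Omega\setminus B:t/2<|y-z|\le t\}$. Write $y\in A_t$ as $y=\rho\theta$, with $|\theta|=1$ and $1\le\rho\le D$. Since $|y-z|^2=(\rho-1)^2+\rho|\theta-z|^2$, we have $|\theta-z|\le t$. By \eqref{thin}, we have $\rho\le1+2t^2$. Thus, in polar coordinates,
\[\int_{A_t}\frac{dy}{(|y|^2-1)^s}\le Ct^{n-1}\int_1^{1+2t^2}\frac{d\rho}{(\rho-1)^s}=Ct^{n+1-2s}.\]
The contribution of $A_t$ to the integral in the statement is therefore at most $Ct^{1-\gamma}$. It remains to sum over $t=2^{-j}D$, $j\ge0$.
\end{proof}

The third lemma is the bound for $u/\delta^s$. In \cite{RS} it comes from a barrier. Here, as in \cite{CGW}, it is deduced from the representation formula.

\begin{lem}\label{decay}
We have $|u|\le C\delta^s$ in $\Omega$.
\end{lem}

\begin{proof}
Fix a positive integer $N$ with $s+s/N<1$. We show that if $|u|\le C\delta^\beta$ in $\Omega$, where $\beta\ge0$ and $\beta':=\beta+s/N\le s$, then $|u|\le C\delta^{\beta'}$ in $\Omega$. Since the case $\beta=0$ is Lemma \ref{rep}(a), the result follows in $N$ steps.

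It is enough to consider $x\in\Omega$ with $\delta(x)<1$. Take coordinates adapted to a nearest boundary point $z$. By \eqref{normal}, $\delta(x)=1-|x|=|x-z|$, so that $x\in\Gamma$ and $\psi(x)\le2\delta(x)$. Let $y\in\Omega\setminus B$. Then $|u(y)|\le C|y-z|^{2\beta}$ by \eqref{thin}. Moreover, by $\delta(x)\le|x-y|$ and \eqref{cone},
\[\frac{\delta(x)^s}{|x-y|^n}\le\delta(x)^{\beta'}|x-y|^{s-\beta'-n}\le C\delta(x)^{\beta'}|y-z|^{s-\beta'-n}.\]
Inserting these bounds and $|F|\le C$ in \eqref{FH}, we obtain
\[|u(x)|\le C\delta(x)^s+C\delta(x)^{\beta'}\int_{\Omega\setminus B}\frac{|y-z|^{2\beta+s-\beta'-n}}{(|y|^2-1)^s}\,dy\le C\delta(x)^{\beta'}.\]
The last inequality is Lemma \ref{gap} with $\gamma=s+\beta'-2\beta\le s+s/N<1$.
\end{proof}

We can now estimate $H$.

\begin{proof}[Proof of Proposition \ref{propcone}]
For real numbers $a,b\ge m>0$,
\begin{equation}\label{elem}
|a^{-n}-b^{-n}|\le n\,m^{-n}\min\bigl\{1,|a-b|/m\bigr\}\le n\,m^{-n-s}|a-b|^s.
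\end{equation}
Let $x,x'\in\Gamma$ and $y\in\Omega\setminus B$. By \eqref{cone}, we may take $a=|x-y|$, $b=|x'-y|$, and $m=|y-z|/11$. By Lemma \ref{decay} and \eqref{thin}, $|u(y)|\le C|y-z|^{2s}$. Hence
\begin{align*}
|H(x)|&\le C\int_{\Omega\setminus B}\frac{|y-z|^{2s-n}}{(|y|^2-1)^s}\,dy,\\
|H(x)-H(x')|&\le C|x-x'|^s\int_{\Omega\setminus B}\frac{|y-z|^{s-n}}{(|y|^2-1)^s}\,dy.
\end{align*}
Lemma \ref{gap}, with $\gamma=0$ and $\gamma=s$, gives $\|H\|_{C^s(\Gamma)}\le C$. Since $w=(1+|x|)^s(F+H)$ by \eqref{FH}, Lemma \ref{green} completes the proof.
\end{proof}

It remains to pass from the regions $\Gamma$ to all of $\Omega$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $v=u/\delta^s$ in $\Omega$. By Lemma \ref{decay}, $|v|\le C$.

\emph{Step 1.} We claim that, for $x,p\in\Omega$,
\begin{equation}\label{step1}
|v(x)-v(p)|\le C|x-p|^s\qquad\textrm{if }\ |x-p|\le\min\{1/8,\,2\delta(p)\}.
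\end{equation}

Let $r=|x-p|$, and suppose first that $\delta(x)\le1/2$. Take coordinates adapted to a boundary point $z$ nearest to $x$. By \eqref{normal}, $x$ belongs to $[z/2,z]\cap\Gamma$ and $\delta(x)=1-|x|$. Then \eqref{quad} with $q=x$ gives
\[0\le\delta(p)-(1-|p|)\le2r^2\le4r\delta(p).\]
Thus $\lambda:=(1-|p|)/\delta(p)$ satisfies $1/2\le1-4r\le\lambda\le1$. It follows that $p\in\Gamma$, because
\[|p-z|\le r+\delta(x)\le2r+\delta(p)\le5\delta(p)\le10(1-|p|).\]
Now $v(x)=w(x)$ and $v(p)=\lambda^sw(p)$, so Proposition \ref{propcone} yields
\[|v(x)-v(p)|\le|w(x)-w(p)|+(1-\lambda^s)|w(p)|\le Cr^s+Cr\le Cr^s.\]

Suppose next that $\delta(x)>1/2$. By Remark \ref{balls}, we can choose the origin so that $B\subset\Omega$ and $|x|<1/2$. Then $x,p\in B_{3/4}(0)$. In this ball, $H$ has bounded $C^s$ norm by Lemma \ref{rep}(a) and \eqref{elem} with $m=1/4$, and $(\psi/\delta)^s$ has bounded Lipschitz norm because $\psi,\delta\ge1/4$. Since $v=(\psi/\delta)^s(F+H)$, Lemma \ref{green} gives \eqref{step1}.

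\emph{Step 2.} Let $x,y\in\Omega$ be distinct and $r=|x-y|$. We show that $|v(x)-v(y)|\le Cr^s$. As $v$ is bounded, we may assume that $r\le1/16$. There is a point $p\in\Omega$ with
\[|x-p|\le r\qquad\textrm{and}\qquad\delta(p)\ge r.\]
Indeed, take $p=x$ if $\delta(x)\ge r$, and otherwise take $p=z-r\nu$, with $z$ and $\nu$ as in \eqref{normal}. Both $|x-p|$ and $|y-p|$ are at most $2r\le\min\{1/8,2\delta(p)\}$. Hence, by \eqref{step1},
\[|v(x)-v(y)|\le|v(x)-v(p)|+|v(y)-v(p)|\le Cr^s.\]
In particular $v$ is uniformly continuous, and it extends to $\overline\Omega$ with $\|v\|_{C^s(\overline\Omega)}\le C$.
\end{proof}

\begin{rem}\label{sharp}
The estimate of Theorem \ref{main} fails in $C^\alpha(\overline\Omega)$ for every $\alpha\in(s,1]$. To see this, fix $\varphi\in C_c^\infty(B_{1/2}(0))$ with $\varphi(0)=1$. For small $r>0$, choose $x_r\in\Omega$ with $\delta(x_r)=r$ and let $u_r(x)=r^{2s}\varphi((x-x_r)/r)$. Then $u_r$ solves \eqref{eq} with a right hand side bounded independently of $r$. However, $u_r/\delta^s$ equals $r^s$ at $x_r$ and vanishes on $\partial B_{r/2}(x_r)$, so its $C^\alpha$ seminorm is at least $r^{s-\alpha}$.
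\end{rem}

\appendix
\section{Basic facts on weak solutions}

Here we prove Lemma \ref{rep}. Both arguments are standard; for the first one see, for instance, \cite{R-survey}.

\begin{proof}[Proof of Lemma \ref{rep}]
(a) Fix $\zeta\in C_c^\infty(\R^n)$ with $0\le\zeta\le1$ and $\zeta\equiv1$ near $\overline\Omega$. There is $M>0$, depending only on $\Omega$ and $s$, such that
\[(-\Delta)^s\zeta(x)=c_{n,s}\int_{\R^n}\frac{1-\zeta(y)}{|x-y|^{n+2s}}\,dy\ge\frac1M\qquad\textrm{for all }x\in\Omega.\]
The function $\varphi=(u-M\zeta)_+$ belongs to $H^s(\R^n)$ and vanishes outside $\Omega$. Since $(a_+-b_+)^2\le(a-b)(a_+-b_+)$ for all real $a,b$,
\[\mathcal E(\varphi,\varphi)\le\mathcal E(u-M\zeta,\varphi)=\int_\Omega\bigl(g-M(-\Delta)^s\zeta\bigr)\varphi\,dx\le0.\]
Thus $\varphi=0$, and $u\le M$. The same applies to $-u$.

(b) Assume that $B\subset\Omega$, and extend $g$ by zero outside $\Omega$. For $0<\varepsilon<1/2$, let $\eta_\varepsilon\in C_c^\infty(B_\varepsilon(0))$ be a standard mollifier, and set
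\[u_\varepsilon(x)=(u*\eta_\varepsilon)\bigl((1-\varepsilon)x\bigr),\qquad
g_\varepsilon(x)=(1-\varepsilon)^{2s}(g*\eta_\varepsilon)\bigl((1-\varepsilon)x\bigr).\]
Then $u_\varepsilon\in C_c^\infty(\R^n)$. For $x\in B$ the function $\eta_\varepsilon((1-\varepsilon)x-\cdot)$ is supported in $B$, and using it as a test function we find $(-\Delta)^su_\varepsilon(x)=g_\varepsilon(x)$. By Proposition \ref{riesz},
\[u_\varepsilon(x)=\psi(x)^s\int_BK(x,y)g_\varepsilon(y)\,dy+\int_{\R^n\setminus B}P(x,y)u_\varepsilon(y)\,dy\qquad\textrm{for }x\in B.\]
The functions $u_\varepsilon$ and $g_\varepsilon$ are uniformly bounded. They converge to $u$ and $g$ in $L^1(\R^n)$, and hence a.e.\ along a sequence $\varepsilon\to0$. For fixed $x\in B$, the kernel $K(x,\cdot)$ is integrable in $B$ by \eqref{K}, and $P(x,\cdot)$ is integrable in $\R^n\setminus B$ because $0<s<1$. Dominated convergence gives \eqref{FH} a.e.\ in $B$.

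Finally, $F$ is continuous in $B$ by Lemma \ref{green}, and so is $H$ by dominated convergence. Since the unit balls contained in $\Omega$ cover $\Omega$, the function $u$ has a representative that is continuous in $\Omega$. For this representative, \eqref{FH} holds at every point of $B$.
\end{proof}

\end{document}
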